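\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Frobenius stable submodules]{Frobenius stable submodules of the local cohomology of $F$-injective rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $B$ a complete Noetherian local $k$-algebra with residue field $k$. We construct an $F$-injective Cohen-Macaulay normal local domain with residue field $k$ such that, with at most four exceptions, the Frobenius stable submodules of its top local cohomology module correspond to the ideals of $B$. We deduce that an $F$-injective FH-finite ring need not be stably FH-finite, and that FH-finiteness does not deform among $F$-injective rings.
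\end{abstract}

\maketitle

\section{Introduction}
The local cohomology modules $H^i_{\fm}(R)$ of a Noetherian local ring $(R,\fm)$ of characteristic $p>0$ carry a natural Frobenius action, and the submodules preserved by this action reflect the singularities of $R$. For example, an excellent Cohen-Macaulay local domain is $F$-rational exactly when its top local cohomology module has no nontrivial $F$-stable submodule \cite{Sm97}. Enescu and Hochster \cite{EH08} call $R$ \emph{FH-finite} if each $H^i_{\fm}(R)$ has only finitely many $F$-stable submodules. Gorenstein $F$-pure rings have this property \cite{EH08,Sh07}. Ma \cite{M14} proved that every $F$-pure local ring is \emph{stably FH-finite}, meaning that $R$ and all power series rings over $R$ are FH-finite.

This paper concerns the same finiteness conditions for $F$-injective rings. A stably FH-finite ring is $F$-injective and FH-finite, and we consider the converse: is an $F$-injective FH-finite ring stably FH-finite? One has to assume $F$-injectivity here, since the cone over a supersingular elliptic curve is FH-finite but not $F$-injective. The question is closely related to deformation (cf.\ \cite[Problem 4]{QS17}). Stable FH-finiteness passes from $R/(x)$ to $R$ by a theorem of Ma and Quy \cite[Theorem 4.2]{MQ18}, so an affirmative answer would show that the class of $F$-injective FH-finite rings deforms.

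It is known that $F$-injectivity alone does not imply FH-finiteness. The first example is \cite[Example 2.16]{EH08}, a one-dimensional ring with imperfect residue field; see \cite[Example 3.5]{MSS17} for a variant and \cite{Anti26} for recent work on counterexamples. Thus the existence of $F$-injective rings that are not stably FH-finite is not new. What we prove is that the whole lattice of $F$-stable submodules can be prescribed, for normal Cohen-Macaulay rings with algebraically closed residue field. Taking this lattice to be finite answers the above question negatively in every characteristic. Our main results are the following, where $k$ is any algebraically closed field of characteristic $p>0$.

\begin{theorem}[Theorem \ref{main}]
Let $B$ be a complete Noetherian local $k$-algebra with residue field $k$. There exist an $F$-injective Cohen-Macaulay complete normal local domain $(R,\fm)$, a surjection $R\to B$, and $F$-stable submodules $N_1\subseteq N_2$ of $H^{\dim R}_{\fm}(R)$ such that:
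\begin{enumerate}
\item $N_2/N_1$ is the injective hull of $k$ over $B$, and $F(N_2)\subseteq N_1$.
\item All $F$-stable submodules lie between $N_1$ and $N_2$, with exactly three exceptions if $p>2$ and four if $p=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Corollary \ref{not stably}]
There is a five-dimensional Cohen-Macaulay complete normal local domain $R$ with residue field $k$ which is $F$-injective and FH-finite, such that $R[[t]]$ is not FH-finite.
\end{theorem}

In section 3 we find a Cartier module of rank two with the desired submodules. In section 4 we realize it, first on a family of nodal curves of genus two and then as a quotient of the canonical module of a normal domain. Section 5 contains the applications, together with a positive result on deformation.

\section{Definitions and preliminaries}
All rings are Noetherian of characteristic $p>0$, and $k$ is an algebraically closed field.

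\subsection{Cartier modules}
Let $R$ be $F$-finite. A \emph{Cartier module} is a finitely generated $R$-module $M$ with an additive map $\kappa\colon M\to M$ such that $\kappa(r^pm)=r\kappa(m)$ for $r\in R$ and $m\in M$; we refer to \cite{BB11}. A submodule $L\subseteq M$ is \emph{stable} if $\kappa(L)\subseteq L$. In that case $\kappa(L)$ is a submodule, and every submodule between $\kappa(L)$ and $L$ is stable. Cartier modules and stable submodules localize.

Suppose $(R,\fm)$ is complete and Cohen-Macaulay of dimension $d$. The Matlis dual of the Frobenius action on $H^d_{\fm}(R)$ is the \emph{trace} $\kappa\colon\omega_R\to\omega_R$. The assignment $N\mapsto(H^d_{\fm}(R)/N)^{\vee}$ is an inclusion-reversing bijection from the $F$-stable submodules of $H^d_{\fm}(R)$ to the stable submodules of $\omega_R$. The ring $R$ is $F$-injective if and only if $\kappa$ is surjective.

For $P=k[[X_1,\dots,X_n]]$ the trace on $\omega_P\cong P$ is the continuous map $\Phi=\Phi_P$ with
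\[
\Phi(cX_1^{pa_1+p-1}\cdots X_n^{pa_n+p-1})=c^{1/p}X_1^{a_1}\cdots X_n^{a_n}\qquad(c\in k)
\]
which kills all other monomials. We use the same notation when some of the $X_i$ are polynomial variables. For a hypersurface $P/(f)$ the trace on $\omega_{P/(f)}\cong P/(f)$ is $h\mapsto\Phi(f^{p-1}h)$, and it is surjective exactly on the $F$-pure locus \cite{F83}.

\begin{remark}\label{regular}
Let $R$ be a domain and $L\subseteq\omega_R$ a nonzero stable submodule. Then $L_{\fp}=(\omega_R)_{\fp}$ whenever $R_{\fp}$ is regular. This is the dual form of the fact that regular rings are $F$-rational.
\end{remark}

\subsection{Finiteness conditions}
\begin{definition}[\cite{EH08,M14}]
Let $(R,\fm)$ be a local ring.
\begin{enumerate}
\item $R$ has \emph{FH-finite length} if each $H^i_{\fm}(R)$ has finite length as a module with Frobenius action.
\item $R$ is \emph{FH-finite} if each $H^i_{\fm}(R)$ has finitely many $F$-stable submodules.
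\item $R$ is \emph{stably FH-finite} if $R[[t_1,\dots,t_n]]$ is FH-finite for all $n\ge0$.
\end{enumerate}
\end{definition}

Clearly $(3)\Rightarrow(2)\Rightarrow(1)$. By \cite[Theorem 4.15]{EH08}, condition (3) holds if and only if each $H^i_{\fm}(R)$ is anti-nilpotent, that is, Frobenius is injective on its quotient by any $F$-stable submodule. In particular (3) implies $F$-injectivity.

\section{On a Cartier module of rank two}
Let $B=k[[x_1,\dots,x_r]]/(g_1,\dots,g_s)$, where the $g_i$ are nonunits and $r,s\ge0$. Put
\[
A=k[[x_1,\dots,x_r,y_1,\dots,y_s,z_1,z_2,z_3]],\qquad
J=(g_1,\dots,g_s,y_1,\dots,y_s,z_1,z_2,z_3),
\]
so that $A/J=B$. Let $\fn$ be the maximal ideal of $A$ and $\Phi=\Phi_A$. We set
\begin{equation}\label{u}
u=\sum_{j=1}^3 z_j\cdot z_j^p+\sum_{i=1}^s y_i\cdot g_i^p+\sum_{i=1}^s (y_iz_1)\cdot y_i^p\ \in\fn^2 .
\end{equation}
Encoding an ideal in a single element in this way is a device of Musta\c{t}\u{a} and Yoshida, who used it to show that every ideal of an $F$-finite regular local ring is a test ideal \cite{MY09}.

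Write \eqref{u} as $u=\sum_m m\,h_m^p$, where $m$ runs through the distinct squarefree monomials $z_j$, $y_i$, $y_iz_1$. The $h_m$ generate $J$. Let $\Delta$ be the $(p-1)$-st power of the product of all the variables. For squarefree monomials $m,m'$, the element $\Phi(m'\Delta/m)$ is $1$ if $m=m'$ and $0$ otherwise. Hence
\begin{equation}\label{extract}
\Phi(u\Delta/m)=h_m\qquad\text{and}\qquad\Phi(uA)=J.
\end{equation}

\begin{lemma}\label{ideals}
The ideals $I\subseteq A$ with $\Phi(uI)\subseteq I$ are the zero ideal, the ideals containing $J$, and, when $p=2$, the ideal $(u)$.
\end{lemma}
\begin{proof}
Ideals containing $J$ have the stated property by \eqref{extract}, and for $p=2$ we have $\Phi(u^2A)=(u)$. For the converse, note that $\partial u/\partial z_2=z_2^p$ and $\partial u/\partial z_3=z_3^p$, while $u\notin(z_2,z_3)$. So $A/(u)$ is regular outside $V(z_2,z_3)$, which has codimension two in $\Spec A/(u)$. Thus $A/(u)$ is a normal domain. Let $I\ne0$ satisfy $\Phi(uI)\subseteq I$.

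Suppose first that $I\not\subseteq(u)$. We claim that every prime $\fp\supseteq I$ contains $z_2$. If $u\notin\fp$, then $I_{\fp}$ is a nonzero proper $\Phi$-stable ideal of the regular ring $A_{\fp}$, which is impossible. So $u\in\fp$. Since $\Phi(u^{p-1}I)\subseteq I$, the image of $I$ is a nonzero stable submodule of $\omega_{A/(u)}$. By Remark \ref{regular} the ring $A/(u)$ is singular at $\fp$, and the claim follows. Therefore $I$ contains a power of $z_2$.

Let $\{j,j'\}=\{1,3\}$ and suppose $z_{j'}z_2^a\in I$. This monomial divides $z_2^{p\lfloor a/p\rfloor}\Delta/z_j$, so by \eqref{extract}
\[
z_jz_2^{\lfloor a/p\rfloor}=\Phi\big(u\,z_2^{p\lfloor a/p\rfloor}\Delta/z_j\big)\in I .
\]
Repeating this with $j$ alternating between $1$ and $3$, we obtain $z_3\in I$. For every $m\ne z_3$ occurring in \eqref{u}, the variable $z_3$ divides $\Delta/m$, so $h_m\in I$ by \eqref{extract}. As $h_{z_3}=z_3$, we conclude that $J\subseteq I$.

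Now suppose $I=u^aI'$ with $a\ge1$ and $I'\not\subseteq(u)$. In the discrete valuation ring $V=A_{(u)}$ we have $\Phi(u^{p-1}V)=V$, because $V/(u)$ is $F$-pure. Hence $\Phi(u^{a+1}V)=u^{\lfloor(a+1)/p\rfloor}V$. This must lie in $u^aV$, which forces $p=2$ and $a=1$. Then $u\Phi(I')=\Phi(uI)\subseteq uI'$, so $I'$ is $\Phi$-stable and $I'=A$.
\end{proof}

The operator $\Phi(u\,\cdot)$ is not surjective. We repair this by an extension which adds only one stable submodule. Define
\begin{equation}\label{M}
M=A\oplus A,\qquad\kappa(a_1,a_0)=\big(\Phi(ua_1+z_1a_0),\ \Phi(a_0)\big).
\end{equation}

\begin{proposition}\label{rank two}
We have $\kappa(M)=M$. The proper stable submodules of $M$ are the modules $I\oplus0$, with $I$ as in Lemma \ref{ideals}.
\end{proposition}
\begin{proof}
Lemma \ref{ideals} describes the stable submodules of $A\oplus0$. Let $L$ be a stable submodule not contained in $A\oplus0$. Its second projection is a nonzero $\Phi$-stable ideal, hence is $A$. So $(c,1)\in L$ for some $c\in A$. For every $a\in A$, the module $L$ contains
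\[
\kappa(ac,a)-\Phi(a)(c,1)=\big(\Phi(a(z_1+uc-c^p)),\ 0\big).
\]
The coefficient of $z_1$ in $z_1+uc-c^p$ is $1$, since $u\in\fn^2$. For $a=\Delta/z_1$ the first entry therefore has constant term $1$. Thus $(1,0)\in L$ and $L=M$. This applies in particular to $L=\kappa(M)$.
\end{proof}

\section{Realization by normal Cohen-Macaulay rings}
In this section we construct a ring whose canonical module has $M$ as its quotient by the smallest nonzero stable submodule. The key lemma produces the matrix of $\kappa$ on a family of curves.

\begin{lemma}\label{curve}
Let $\Lambda=k[[\mu,\beta]]$. There is a flat projective family $Z\to\Spec\Lambda$ of integral nodal curves of arithmetic genus two, and a basis $e_0,e_1$ of the $\Lambda$-module $H^1(Z,\cO_Z)$, such that
\[
F(e_0)=e_0,\qquad F(e_1)=\mu e_1+\beta e_0 .
\]
\end{lemma}
\begin{proof}
Let $E$ be a supersingular elliptic curve over $k$ with origin $O$, and fix a point $Q_0\ne O$. Take the universal deformation of $E$ over $k[[\tau]]$. By Igusa's theorem its Hasse invariant is a unit times $\tau$ \cite[Theorem 12.4.3]{KM85}. Let $\Lambda=k[[\tau,\sigma]]$ be the completed local ring of the total space at $Q_0$, and let $\cE$ be the base change of the deformation to $\Lambda$. The curve $\cE$ has two disjoint sections, the zero section $O$ and the tautological section $Q$. Let $\nu\colon\cE\to Z$ identify them to a node.

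Taking the difference of the values at $Q$ and $O$ identifies $\nu_*\cO_{\cE}/\cO_Z$ with $\Lambda$, compatibly with Frobenius. We get an exact sequence of modules with Frobenius action
\[
0\to\Lambda\to H^1(Z,\cO_Z)\to H^1(\cE,\cO_{\cE})\to0 .
\]
Let $e_0$ be the image of $1$, so $F(e_0)=e_0$.

Choose an affine open $U_0\subseteq E$ containing $O$ and $Q_0$, and let $U_1=E\setminus\{O,Q_0\}$. Let $g\in\cO(U_0\cap U_1)$ represent a generator of $H^1(E,\cO_E)$. Since $E$ is supersingular, $g^p=\varphi_0-\varphi_1$ with $\varphi_i\in\cO(U_i)$. The forms $d\varphi_0$ and $d\varphi_1$ glue to a regular differential on $E$. It is nonzero, for otherwise both $\varphi_i$ would be $p$-th powers and $g$ would be a coboundary. Hence it vanishes nowhere, and in particular $d\varphi_0$ is nonzero at $Q_0$.

Over $\Lambda'=\Lambda/(\tau,\sigma^2)$ the curve $\cE$ is $E\otimes_k\Lambda'$, and $Z\otimes\Lambda'$ is covered by the images of $U_0$ and $U_1$. So $g$ defines a class in $H^1(Z,\cO_Z)\otimes\Lambda'$. Let $e_1\in H^1(Z,\cO_Z)$ be a lift. Then $e_0,e_1$ is a basis and $F(e_1)=\mu e_1+\beta e_0$, where $\mu$ is a unit times $\tau$. On $Z\otimes\Lambda'$ the cocycle $g^p$ is cohomologous to the restriction of $\varphi_0$. By the definition of the connecting homomorphism,
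\[
\beta\equiv\pm\big(\varphi_0(Q)-\varphi_0(O)\big)\pmod{(\tau,\sigma^2)}.
\]
Hence $\sigma$ has nonzero coefficient in $\beta$. Replacing $e_1$ by $e_1-\lambda e_0$ with $\lambda\in k$ changes $\beta$ to $\beta-\lambda^p+\lambda\mu$, so we may assume that $\beta$ has no constant term. Then $\mu,\beta$ is a regular system of parameters of $\Lambda$.
\end{proof}

We keep the notation of section 3, and from now on $Z$ denotes the pullback of this family along $\Lambda\to A$, $\mu\mapsto u$, $\beta\mapsto z_1$. As for any family of integral Gorenstein curves of genus two, the relative canonical map is a flat double cover $\pi\colon Z\to\mathbb P^1_A$ with $\pi_*\cO_Z\cong\cO\oplus\cO(-3)$. Thus
\[
Z=\Proj S/(f_0),\qquad S=A[v_0,v_1,w],
\]
where $A$ has weight $0$, the $v_i$ have weight $1$, $w$ has weight $3$, and $f_0$ is a form of weight $6$ which is monic in $w$. We choose $v_0$ to be nonzero at the node of the closed fiber.

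Put $\kappa_0(h)=\Phi_S(f_0^{p-1}h)$. Counting weights, $\kappa_0$ maps $S_{pj+1}$ to $S_{j+1}$ and kills $S_i$ for $i\not\equiv1\pmod p$.

\begin{lemma}\label{graded}
The Cartier $A$-module $(S_1,\kappa_0)$ is isomorphic to the module $M$ of \eqref{M}. Moreover $\kappa_0(S_{pj+1})=S_{j+1}$ for all $j\gg0$.
\end{lemma}
\begin{proof}
Let $D=H^3_{(v_0,v_1,w)}(S)$. Then $H^1(Z,\cO_Z)$ is the kernel of $f_0\colon D_{-6}\to D_0=0$. So it equals $D_{-6}$, with Frobenius action $f_0^{p-1}F$. For $h\in S_1$ and $\eta\in D_{-6}$ let $\langle h,\eta\rangle\in A$ be the coefficient of $1/(v_0v_1w)$ in $h\eta$. This pairing is perfect, and one checks on monomials that
\[
\langle\kappa_0(h),\eta\rangle=\Phi_A\big(\langle h,f_0^{p-1}F(\eta)\rangle\big).
\]
By Lemma \ref{curve}, the map $h\mapsto(\langle h,e_1\rangle,\langle h,e_0\rangle)$ is an isomorphism of Cartier modules $S_1\to M$.

Let a bar denote reduction modulo $\fn$. Away from the vertex, $\bar S/(\bar f_0)$ is locally the product of a nodal curve and a punctured line, so it is $F$-pure there. Hence the homogeneous ideal $\Phi_{\bar S}(\bar f_0^{\,p-1}\bar S)$, which contains $\bar f_0$, contains all forms of large weight. For $h\in k[v_0,v_1,w]$ we have
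\[
\kappa_0(\Delta h)\equiv\Phi_{\bar S}(\bar f_0^{\,p-1}h)\pmod{\fn S}.
\]
The second assertion now follows from Nakayama's lemma.
\end{proof}

The ring $S/(f_0)$ is not normal. We make it normal by adding a term of high weight, and we discard the unwanted weights by taking a cyclic quotient. Fix an integer $n\ge2$, prime to $p$, such that the second assertion of Lemma \ref{graded} holds for all $j\ge n$. Put
\[
f=f_0+v_0^{\,n+6},\qquad T=A[[v_0,v_1,w]]/(f).
\]
The weights modulo $n$ define a $\mathbb Z/n$-grading of $T$. Let $(R,\fm)$ be its component of degree zero. Setting $v_0=v_1=w=0$ gives a surjection $R\to A$, and hence a surjection $R\to B$.

\begin{lemma}\label{normal}
$R$ is a Cohen-Macaulay complete normal local domain of dimension $\dim A+2$. It is regular outside $V(\fa)$, where $\fa=(v_0^n,v_1^n)$.
\end{lemma}
\begin{proof}
Let $\fp$ be a prime at which $T$ is singular. It contains the partial derivatives of $f$. From
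\[
v_0\frac{\partial f}{\partial v_0}+v_1\frac{\partial f}{\partial v_1}+3w\frac{\partial f}{\partial w}=6f+nv_0^{\,n+6}
\]
we get $v_0\in\fp$. So $\fp$ contains the homogeneous ideal of $S$ generated by $v_0$, $f_0$ and the derivatives of $f_0$ with respect to $v_0,v_1,w$. By the choice of $v_0$, the reduction of this ideal modulo $\fn$ contains all forms of large weight. By Nakayama's lemma so does the ideal itself. Thus $\fp\supseteq(v_0,v_1,w)$. The hypersurface $T$ is therefore regular in codimension one, so it is a normal domain.

The ring $R$ is the ring of invariants of a cyclic group of order $n$ acting on $T$, and $n$ is invertible. So $R$ is complete, normal and Cohen-Macaulay, and $T$ is finite over $R$. Finally $T_{v_i}$ is regular, and is free over $R_{v_i^n}$ with basis $1,v_i,\dots,v_i^{n-1}$. Hence $R_{v_i^n}$ is regular.
\end{proof}

\begin{proposition}\label{canonical}
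The module $\omega_R$ has a smallest nonzero stable submodule $W$. We have $\kappa(W)=W$, and $\omega_R/W\cong M$ as Cartier modules, where $R$ acts on $M$ through $R\to A$.
\end{proposition}
\begin{proof}
The top local cohomology of $R$, with its Frobenius action, is the component of degree zero in that of $T$. The standard generator of $\omega_T$ has degree $1+1+3-6=-1$. Hence $\omega_R$ is identified with the component of degree $1$ of $T$, and its trace is $\kappa(h)=\Phi(f^{p-1}h)$.

For $j\ge0$ let $W_j\subseteq\omega_R$ be the image of $\prod_{i\ge j}S_{in+1}$. These are $R$-submodules with $W_0=\omega_R$. Since $\fa T$ contains a power of $(v_0,v_1,w)T$, for every $a$ we have
\begin{equation}\label{cofinal}
W_j\subseteq\fa^a\omega_R\qquad\text{for }j\gg0 .
\end{equation}
The terms of $f^{p-1}-f_0^{p-1}$ have weights $6(p-1)+in$ with $i\ge1$. It follows that
\begin{equation}\label{filtered}
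\kappa(W_{pj+1})\subseteq W_{j+1},\qquad
\kappa(h)\equiv\kappa_0(h)\pmod{W_{j+1}}\quad\text{for }h\in S_{pjn+1}.
\end{equation}
Put $W=W_1$. All terms of $f$ have weight at least $6$, so $\omega_R/W=S_1$. The case $j=0$ of \eqref{filtered} and Lemma \ref{graded} show that $W$ is stable and that $\omega_R/W\cong M$.

Let $j\ge1$. By \eqref{filtered} and the choice of $n$ we have $W_j=\kappa(W_{pj})+W_{j+1}$. Iterating gives $W_j=\kappa(W_{pj})+W_l$ for all $l\ge j$. By \eqref{cofinal} and Krull's intersection theorem,
\[
\kappa(W_{pj})=W_j\qquad(j\ge1).
\]
In particular $\kappa(W)=W$.

Finally let $L\subseteq\omega_R$ be nonzero and stable. By Lemma \ref{normal} and Remark \ref{regular}, $L$ contains $\fa^a\omega_R$ for some $a$. By \eqref{cofinal} it contains $W_{p^e}$ for some $e$. So $L\supseteq\kappa^e(W_{p^e})=W$.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
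Let $B$ be a complete local $k$-algebra with residue field $k$, and let $R\to B$ be as constructed above. Put $H=H^{\dim R}_{\fm}(R)$. Then $R$ is an $F$-injective Cohen-Macaulay complete normal local domain, and there are $F$-stable submodules $0\ne N_1\subseteq N_2\subsetneq H$ such that:
\begin{enumerate}[{\rm(i)}]
\item $N_2/N_1$ is the injective hull of $k$ over $B$, and $F(N_2)\subseteq N_1$. Thus the submodules between $N_1$ and $N_2$ are all $F$-stable, and they are in inclusion-reversing bijection with the ideals of $B$.
\item The remaining $F$-stable submodules are $0$ and a chain of submodules strictly containing $N_2$. This chain has two members if $p>2$ and three if $p=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The trace is surjective on $W$ and on $\omega_R/W$, by Propositions \ref{canonical} and \ref{rank two}. So it is surjective on $\omega_R$, and $R$ is $F$-injective. The other properties of $R$ are in Lemma \ref{normal}.

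For an ideal $I\subseteq A$, let $L_I\subseteq\omega_R$ be the preimage of $I\oplus0\subseteq M$. By the same two propositions, the stable submodules of $\omega_R$ are exactly
\[
0,\qquad W=L_0,\qquad L_{(u)}\ \text{ (only if $p=2$)},\qquad L_I\ \text{ for }J\subseteq I\subseteq A,\qquad\omega_R .
\]
Here $0\subsetneq(u)\subsetneq J$ and $L_A/L_J\cong B$, and $\kappa(L_A)\subseteq L_J$ by \eqref{extract}. Let $N_1$ and $N_2$ be the submodules of $H$ corresponding to $L_A$ and $L_J$. Matlis duality gives (i) and (ii).
\end{proof}

\section{FH-finiteness}
\subsection{Comparison of the finiteness conditions}
\begin{corollary}\label{three}
Let $B$ and $R$ be as in Theorem \ref{main}.
\begin{enumerate}[{\rm(i)}]
\item $R$ has FH-finite length if and only if $B$ is Artinian.
\item $R$ is FH-finite if and only if $B\cong k[[x]]/(x^a)$ for some $a\ge1$.
\item $R[[t]]$ does not have FH-finite length. In particular $R$ is not stably FH-finite.
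\end{enumerate}
\end{corollary}
\begin{proof}
Since $R$ is Cohen-Macaulay, only the top local cohomology module matters. Part (i) is immediate from Theorem \ref{main}. So is (ii): as $k$ is infinite, $B$ has finitely many ideals exactly when it is Artinian with principal maximal ideal.

For (iii), we have $\omega_{R[[t]]}=\omega_R[[t]]$, with trace $\sum h_it^i\mapsto\sum\kappa(h_{pi+p-1})t^i$. It maps $L_A[[t]]$ into $L_J[[t]]$. Hence the modules $L_J[[t]]+t^aL_A[[t]]$, for $a\ge0$, form an infinite strictly descending chain of stable submodules.
\end{proof}

Taking $B$ to be $k[[x]]$, $k[[x_1,x_2]]/(x_1,x_2)^2$ and $k$, we see that $F$-injectivity, FH-finite length, FH-finiteness and stable FH-finiteness define four different classes of $F$-injective Cohen-Macaulay normal domains with residue field $k$.

\begin{remark}
No such example is Gorenstein. A Gorenstein $F$-injective ring is $F$-pure \cite{F83}, hence stably FH-finite \cite{M14}.
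\end{remark}

\subsection{Deformation of FH-finiteness}
\begin{corollary}\label{not stably}
There is a five-dimensional $F$-injective Cohen-Macaulay complete normal local domain $(R,\fm)$ with residue field $k$ such that $H^5_{\fm}(R)$ has exactly five $F$-stable submodules (six if $p=2$), while $R[[t]]$ is not FH-finite. In particular, neither FH-finiteness nor FH-finite length deforms among $F$-injective Cohen-Macaulay normal domains.
\end{corollary}
\begin{proof}
Take $B=k$ with $r=s=0$. Then $\dim A=3$ and $B$ has two ideals. Now apply Theorem \ref{main} and Corollary \ref{three} (iii). The ring $R[[t]]$ is again an $F$-injective Cohen-Macaulay normal domain, and $R[[t]]/(t)=R$.
\end{proof}

Although the finiteness conditions are lost, they do force $F$-injectivity to deform, which it does not do in general \cite{SS26}. This is a consequence of the following results of Ma and Quy. Let $(R,\fm)$ be local and $x$ a regular element. Recall that $R$ is \emph{$F$-full} if each $H^i_{\fm}(R)$ is generated by the image of Frobenius.
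\begin{enumerate}[(a)]
\item If $R/(x)$ is $F$-full, then multiplication by $x$ is surjective on each $H^i_{\fm}(R)$ \cite[Propositions 3.3 and 3.5]{MQ18}.
\item If $R/\fm$ is perfect, $R/(x)$ is $F$-injective, and each $H^i_{\fm}(R)/xH^i_{\fm}(R)$ has finite length, then $R$ is $F$-injective \cite[Theorem 1.2]{MQ18}.
\end{enumerate}

\begin{proposition}
Let $(R,\fm)$ be a complete local ring with perfect residue field and $x\in\fm$ a regular element. If $R/(x)$ is $F$-injective and has FH-finite length, then $R$ is $F$-injective.
\end{proposition}
\begin{proof}
Let $C_i$ be the largest submodule of the Cartier module $H^i_{\fm}(R/(x))^{\vee}$ on which $\kappa$ vanishes. All submodules of $C_i$ are stable, so $C_i$ has finite length. The formation of $C_i$ commutes with localization, and by local duality $(R/(x))_{\fp}$ is $F$-full if and only if $(C_i)_{\fp}=0$ for all $i$; see the proof of \cite[Proposition 2.7]{MQ18}. So $(R/(x))_{\fp}$ is $F$-full for every prime $\fp\ne\fm$ containing $x$. By (a) and local duality, $x$ is a nonzerodivisor on $(H^i_{\fm}(R)^{\vee})_{\fp}$ for all such $\fp$. Hence the kernel of $x$ on $H^i_{\fm}(R)^{\vee}$ has finite length, and so does its Matlis dual $H^i_{\fm}(R)/xH^i_{\fm}(R)$. We conclude by (b).
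\end{proof}

\end{document}
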